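# Linear constellations in Chebotarev and Artin primes: a short reduction to the Green–Tao–Ziegler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frei and Tinková proved asymptotic formulae for linear constellations in primes with prescribed Artin symbols and, under Hooley's Riemann hypothesis, in primes with prescribed primitive roots. We deduce both theorems, at full strength, from the statement of the Green–Tao–Ziegler theorem for unrestricted primes. The deduction uses Cauchy–Schwarz, Selberg's identity and textbook algebra and number theory. It needs no nilsequences, inverse theorem, transference principle or Siegel–Walfisz theorem.

## 1. Introduction

### 1.1 The theorems

Throughout, $\Psi=(\psi_1,\dots,\psi_t):\mathbb Z^s\to\mathbb Z^t$ is a system of affine-linear forms of *finite complexity*: the linear parts $\dot\psi_i$ are nonzero and pairwise non-proportional. We assume that
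$$\sum_{i,j}|\dot\psi_i(e_j)|+\sum_i|\psi_i(0)|/N\le L$$
and that $X\subseteq[-N,N]^s$ is convex. Functions on $\mathbb N$ are extended by zero to $\mathbb Z$. Put
$$\Sigma(F_1,\dots,F_t)=\sum_{n\in X\cap\mathbb Z^s}\prod_{i}F_i(\psi_i(n)),\qquad \beta_\infty=\operatorname{vol}\big(X\cap\Psi^{-1}(\mathbb R_+^t)\big).$$
Given densities $d_i(b,q)$ and a modulus $\mathcal D$, put
$$\sigma(q)=\mathbb E_{n\in(\mathbb Z/q)^s}\prod_i\frac{q\,d_i(\psi_i(n),q)}{d_i(0,1)},\qquad \mathfrak S=\Big(\prod_i d_i(0,1)\Big)\,\sigma(\mathcal D)\prod_{p\nmid\mathcal D}\sigma(p).$$

Let $K/\mathbb Q$ be a finite Galois extension and $C$ a conjugacy class of its Galois group. Set $\Lambda_{K,C}(n)=\log p$ if $n$ is a power of an unramified prime $p$ with Frobenius class $C$, and $\Lambda_{K,C}(n)=0$ otherwise. Set $\eta_{K,C}(b,q)=|C|/[K(\mu_q):\mathbb Q]$ if $(b,q)=1$ and $\zeta_q\mapsto\zeta_q^b$ agrees with $C$ on $K\cap\mathbb Q(\mu_q)$, and $\eta_{K,C}(b,q)=0$ otherwise. This is the density of the primes $p\equiv b \pmod q$ with Frobenius class $C$.

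**Theorem A** ([FT, Theorem 1.4]). *Let $K_i/\mathbb Q$ be finite Galois extensions with conjugacy classes $C_i$. Take $d_i=\eta_{K_i,C_i}$, and let $\mathcal D$ be the least common multiple of the finite conductors of the maximal abelian subfields $K_i^{\rm ab}$. Then*
$$\Sigma(\Lambda_{K_1,C_1},\dots,\Lambda_{K_t,C_t})=\beta_\infty\mathfrak S+o_{\mathbf K,\mathbf C,s,t,L}(N^s),$$
*and the product in $\mathfrak S$ converges absolutely.*

Let $a\in\mathbb Z$ be neither $-1$ nor a square, and let $\Delta_a$ be the discriminant of $\mathbb Q(\sqrt a)$. Set $\Lambda_a(n)=\log p$ if $n$ is a power of a prime $p$ with primitive root $a$, and $\Lambda_a(n)=0$ otherwise. With $K_{m,a}=\mathbb Q(\mu_m,a^{1/m})$, define the absolutely convergent series
$$\delta(a,b,q)=\sum_{m\ge1}\mu(m)\,\eta_{K_{m,a},\{1\}}(b,q).$$
The hypothesis $\mathrm{HRH}(a)$ is the Riemann hypothesis for the fields $K_{m,a}$ with $m$ squarefree.

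**Theorem B** ([FT, Theorem 1.2]). *Let $a_1,\dots,a_t$ be as above, and assume $\mathrm{HRH}(a_i)$ for each $i$. Take $d_i(b,q)=\delta(a_i,b,q)$ and $\mathcal D=\operatorname{lcm}_i|\Delta_{a_i}|$. Then*
$$\Sigma(\Lambda_{a_1},\dots,\Lambda_{a_t})=\beta_\infty\mathfrak S+o_{\mathbf a,s,t,L}(N^s),$$
*and $\sigma(p)=1+O_{\mathbf a,s,t,L}(p^{-2})$ for $p\nmid\mathcal D$.*

### 1.2 Previous work

The case $K_i=\mathbb Q$ of Theorem A is the theorem of Green, Tao and Ziegler [GT1, GT2, GTZ]. Using the circle method, Kane [Kan] treated one linear equation in Chebotarev primes, and Frei, Koymans and Sofos [FKS] treated sums of three primes with prescribed primitive roots.

The only proof of Theorems A and B that I know of is that of Frei and Tinková [FT, §§3–10]. Besides the result for unrestricted primes, it uses:

- the $W$-trick, a pseudorandom majorant, the generalised von Neumann theorem and a transferred inverse theorem for the Gowers norms;
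- quantitative equidistribution and factorisation of nilsequences, together with results on their polynomial subsequences;
- Vaughan's identity for ideals, with Type I and Type II estimates against nilsequences, and a Siegel–Walfisz theorem for Hecke characters;
- a reworking of Hooley's argument in progressions, and Moree's formula for $\delta(a,b,q)$.

### 1.3 What is new

Our deduction uses none of these. The Green–Tao–Ziegler theorem, whose own proof involves nilsequences, enters only through its statement and only in the last section.

For a class function $f$ on $G=\operatorname{Gal}(K/\mathbb Q)$, put $\Lambda_f(p)=f(\mathrm{Frob}_p)\log p$ at unramified primes, and $\Lambda_f=0$ elsewhere. Write $G'$ for the commutator subgroup, and put $f^{\rm ab}(g)=\mathbb E_{g'\in gG'}f(g')$. The core of the paper is the following comparison.

**Theorem C.** *Let $f_i:\operatorname{Gal}(K_i/\mathbb Q)\to[0,1]$ be class functions, and let $N\ge2$. Then*
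$$\Sigma(\Lambda_{f_1},\dots,\Lambda_{f_t})=\Sigma(\Lambda_{f_1^{\rm ab}},\dots,\Lambda_{f_t^{\rm ab}})+O\big(N^s(\log N)^{-c}\big),$$
*where $c>0$ and the implied constant depend only on $s,t,L$ and the $K_i,f_i$.*

The right side counts primes in residue classes, so Theorem A follows at once. Theorem B then follows by an $\ell^1$ approximation. The proof also gives two strengthenings:

- Theorem A holds with an explicit error term, as asked for in [FT]. See the remark in §7.1.
- Theorem B needs only Artin's conjectured asymptotic (1) below for each $a_i$, rather than $\mathrm{HRH}(a_i)$.

**The idea.** Summing out all forms but one produces a function $\Phi(m)$, and we want cancellation in $\sum_{\mathfrak a}\xi(\mathfrak a)\Phi(\mathrm N\mathfrak a)$ for certain ray class characters $\xi$. By Cauchy–Schwarz, this average barely changes when it is restricted to the multiples of a typical small prime ideal. Suppose that many pairs $\mathfrak p,\mathfrak p'$ have the same norm but $\xi(\mathfrak p)\ne\xi(\mathfrak p')$. Then the average is close to two different multiples of one quantity, so it is small. The same pairs turn Selberg's identity into a contraction, which carries the cancellation over to primes.

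Several devices are borrowed. Lemma 1 is Bergelson's PET induction [B], used as in [FHK, Lemma 3.5] and [F]. Inserting a sum over prime divisors goes back to Daboussi and Kátai [Kát]. Cutting a ray class into line segments appears in [Kan] and [FT]. Approximating Artin primes by Chebotarev sets is the starting point of [H].

### 1.4 Results quoted

**(Q1) Green–Tao–Ziegler** ([GT1, Main Theorem and Lemma 1.3], [GT2], [GTZ]). We have $\Sigma(\Lambda,\dots,\Lambda)=\beta_\infty\prod_p\beta_p+o_{s,t,L}(N^s)$, where
$$\beta_p=\mathbb E_{n\in(\mathbb Z/p)^s}\prod_i\tfrac p{p-1}1_{p\nmid\psi_i(n)}=1+O_{s,t,L}(p^{-2}).$$

**(Q2) Hooley** [H]. We have $\delta(a,0,1)>0$, and $\mathrm{HRH}(a)$ implies
$$\sum_{n\le x}\Lambda_a(n)\sim\delta(a,0,1)\,x.\tag{1}$$

**(Q3) Algebraic number theory.** We use Chebotarev's theorem for a fixed field, in the form $\sum_{n\le x}\Lambda_f(n)=(\mathbb E_Gf+o(1))x$. We also use Artin reciprocity, the bound $O(x)$ for the number of ideals of norm at most $x$, and the lattice description of a ray class [L, VI §3], recalled in Lemma 3.

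**(Q4) The upper bound sieve** [HR, Theorem 2.3]. Let $a_i,b_i$ $(1\le i\le r)$ be integers with $E=\big|\prod_i a_i\prod_{i<j}(a_ib_j-a_jb_i)\big|\ne0$. For $Y\ge2$, the number of integers $|y|\le Y$ for which all $a_iy+b_i$ are prime is $O_r\big((E/\varphi(E))^rY(\log Y)^{-r}\big)$.

**(Q5) Finite groups** ([Ser, §§8.5, 10.5], [G, Theorem 7.3.4]).

- Every irreducible character of a nilpotent group is induced from a linear character of a subgroup.
- *Brauer's theorem.* The trivial character of $G$ is an integer combination of characters induced from linear characters of nilpotent subgroups.
- *The focal subgroup theorem.* If $E$ is a Sylow subgroup of $G$, then $E\cap G'$ is generated by the elements $h^{-1}h'$ with $h,h'\in E$ conjugate in $G$.

We also use the elementary fact that, for $1\le U\le N$, only $O_s(UN^{s-1})$ points of $\mathbb Z^s\cap[-N,N]^s$ lie within distance $U$ of the boundary of a given convex set.

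## 2. Two estimates for Gowers norms

For $w:\mathbb Z\to\mathbb C$ supported on $[J]=\{1,\dots,J\}$, put $\Delta_yw(j)=w(j+y)\overline{w(j)}$ and
$$\|w\|_k^{2^k}=J^{-k-1}\sum_{j,y_1,\dots,y_k\in\mathbb Z}\Delta_{y_1}\cdots\Delta_{y_k}w(j).$$
Cauchy–Schwarz and Hölder give the standard inequalities
$$\Big|\sum_jw(j)\Big|\ll_kJ\|w\|_k,\qquad\sum_{|y|<J}\|\Delta_yw\|_k\le2J\|w\|_{k+1}^2.\tag{2}$$
Multiplying $w$ by a polynomial phase of degree less than $k$ does not change $\|w\|_k$.

**Lemma 1.** *Let $k$ be sufficiently large in terms of $r$ and $D$. Let $g_1,\dots,g_r:\mathbb Q^s\to\mathbb C$ be bounded by $1$, each supported on at most $V$ points. Let $P_1,\dots,P_r:\mathbb Z\to\mathbb Q^s$ be polynomials of degree at most $D$. Then, for every $w$ supported on $[J]$,*
$$S:=\sum_jw(j)\sum_{z\in\mathbb Q^s}\prod_ig_i(z+P_i(j))\ll_{r,D,k}VJ\|w\|_k.$$

*Proof.* After shifting $z$, we may assume that some $P_i$ is constant. The *type* of such a family is $(n_D,\dots,n_1)$, where $n_e$ is the number of distinct leading coefficients among its members of degree $e$. We induct on the type in lexicographic order, proving the claim for all $r$ at once. If every $P_i$ is constant, use (2).

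Otherwise, let $I$ index the nonconstant members, and let $P_*$ be one of least degree $e$ among them. The factors with $i\notin I$ do not depend on $j$. Remove them by Cauchy–Schwarz in $z$, expand the square, and shift $z$ by $-P_*(j)$. This gives
$$|S|^2\le V\sum_{|y|<J}\sum_j\Delta_yw(j)\sum_z\prod_{i\in I}g_i\big(z+P_i(j+y)-P_*(j)\big)\,\overline{g_i\big(z+P_i(j)-P_*(j)\big)}.$$
For each $y$, the new family has at most $2r$ members and contains the zero polynomial. Its type has the same entries $n_{e'}$ for $e'>e$, while $n_e$ has dropped by one. Only finitely many types have at most $2r$ members. So for large $k$, induction and (2) give
$$|S|^2\ll V^2J\sum_{|y|<J}\|\Delta_yw\|_{k-1}\ll V^2J^2\|w\|_k^2.\qquad\square$$

**Lemma 2.** *Let $R\ge2$ and $J\ge R^{2^{k+2}}$. For each prime $p\in(R/2,R]$, let $c_p\in[-1,1]$ and $r_p\in\mathbb Z$. Then*
$$w(j)=\sum_{R/2<p\le R}c_p\Big(1_{j\equiv r_p\ (p)}-\frac1p\Big)\qquad(j\in[J])$$
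*satisfies $\|w\|_k\ll_kR^{-2^{-k}}$.*

*Proof.* Expand $\|w\|_k^{2^k}$ as a sum over tuples of primes $(p_\omega)_{\omega\in\{0,1\}^k}$. For each tuple we sum, over the points $(j,y)$ of a convex subset of $[-J,J]^{k+1}$, a function that is bounded by $1$ and has period at most $R^{2^k}$. Tiling by period cubes shows that the tuple contributes $O(|\mathfrak m|+R^{2^k}/J)$, where $\mathfrak m$ is the mean over a period. The terms $R^{2^k}/J$ total $O(1/R)$.

By the Chinese remainder theorem, $\mathfrak m$ factors over the distinct primes in the tuple. A prime that occurs exactly once gives the factor $0$. A repeated prime gives a factor of size at most $(2/p)^2$, because any two of the forms $j+\omega\cdot y$ are independent modulo $p$. Hence the $O(R^\nu)$ tuples with $\nu\ge1$ distinct primes contribute $O(R^\nu R^{-2\nu})=O(1/R)$. $\square$

## 3. Negligible functions

In §§3–5, fix a finite Galois extension $K/\mathbb Q$ with group $G$, put $D=|G|$, and fix any $k>D$. Write $\ell(x)=1+\log x$ and $\langle F,\Phi\rangle=\sum_nF(n)\Phi(n)$.

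For $\Phi:\mathbb Z\to\mathbb C$, define
$$\|\Phi\|_*=\sup\frac{\big|\sum_jw(j)\Phi(P(j))\big|}{J\|w\|_k}.$$
The supremum is over all $J\ge1$, all nonzero $w$ supported on $[J]$, and all $P\in\mathbb Z[j]$ of degree at most $D$. For $n\in\mathbb N$ and any interval $I\subseteq[1,x]$, we have
$$\|\Phi\|_\infty\le\|\Phi\|_*,\qquad\|\Phi(n\,\cdot)\|_*\le\|\Phi\|_*,\qquad\|\Phi1_I\|_*\ll\ell(x)\|\Phi\|_*.\tag{3}$$
The first inequality is the case $J=1$, and the second is immediate. For the third, multiplication by $e^{2\pi i\theta n}$ preserves $\|\cdot\|_*$ because $k>D$, and the Fourier transform of $1_I$ has $L^1$ norm $O(\ell(x))$.

For $F:\mathbb N\to\mathbb C$ and $B,x\ge1$, let
$$M_B(F;x)=\sup\big\{|\langle F,\Phi\rangle|:\ \operatorname{supp}\Phi\subseteq[1,x],\ \|\Phi\|_\infty\le1,\ \|\Phi\|_*\le e^B\big\}.$$
Writing $*$ for Dirichlet convolution, we have
$$M_B(F;x)\le\sum_{n\le x}|F(n)|,\qquad M_B(F_1*F_2;x)\le\sum_{n\le x}|F_1(n)|\,M_B(F_2;x/n).\tag{4}$$

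**Definition.** The function $F$ is *negligible* if there are constants $A\ge1$ and $0<c<1$ such that
$$M_B(F;x)\ll B^Ax\,\ell(x)^{-c}\qquad\text{uniformly for }B,x\ge1.$$

Negligible functions form a vector space. For $g\in G$ with conjugacy class $C_g$, let $u_g=(|G|/|C_g|)1_{C_g}$, which has mean $1$. Write
$$g\approx g'\quad\text{if }\Lambda_{u_g}-\Lambda_{u_{g'}}\text{ is negligible}.$$
This is an equivalence relation, and conjugate elements are trivially equivalent. Our goal is to show that $g\approx g'$ whenever $gG'=g'G'$.

## 4. The main step

Let $\xi$ be a linear character of a subgroup $H\le G$, and let $d=[K^H:\mathbb Q]\le D$. By Artin reciprocity, $\xi$ defines a character of the narrow ray class group of $K^H$ modulo some integer $m\ge3$. We take $m$ divisible by all primes ramified in $K$. In this section, ideals are integral ideals of $K^H$ coprime to $m$.

**Lemma 3.** *Let $1\le J\le y^{1/d}$. After removing $O(Jy^{1-1/d})$ of them, the ideals of norm at most $y$ can be partitioned into $O(y/J)$ segments $(\mathfrak a_1,\dots,\mathfrak a_J)$, each with the following properties:*

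1. *$\xi(\mathfrak a_j)$ is independent of $j$;*
2. *$\mathrm N\mathfrak a_j=P(j)$ for some $P\in\mathbb Z[j]$ of degree $d$;*
3. *if $\mathfrak p$ has prime norm $p>p_0(K,m)$, then $\mathfrak p\mid\mathfrak a_j$ exactly when $j$ lies in a certain residue class modulo $p$.*

*Proof.* Fix a ray class, and an ideal $\mathfrak c$ in the inverse class. By [L, VI §3], the ideals of norm at most $y$ in the class are the ideals $\gamma\mathfrak c^{-1}$, where $\gamma$ runs over the points of the lattice coset $\{\gamma\in\mathfrak c:\gamma\equiv1\ (m)\}$ lying in $y^{1/d}\Omega$. Here $\Omega\subset K^H\otimes\mathbb R$ is a fixed bounded set of points positive at the real places, with Lipschitz-parametrisable boundary. Each ideal occurs once, since no root of unity other than $1$ is congruent to $1$ modulo $m\ge3$.

Put $q=m\,\mathrm N\mathfrak c$, and partition the coset into segments $\{\gamma+jq:j\in[J]\}$. Keep those contained in $y^{1/d}\Omega$. The discarded points of $y^{1/d}\Omega$ lie within $O(J)$ of its boundary. This boundary is covered by $O((y^{1/d}/J)^{d-1})$ balls of radius $J$, so there are $O(Jy^{1-1/d})$ discarded points.

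Property 1 is clear. For property 2, the polynomial $\mathrm N(\gamma+jq)/\mathrm N\mathfrak c$ has integer coefficients, because $\mathrm N\mathfrak c$ divides both $q$ and $\mathrm N\gamma$. Property 3 holds whenever $p\nmid q$, because the residue field of $\mathfrak p$ is $\mathbb F_p$. $\square$

**Proposition 4.** *Suppose that $h,h'\in H$ satisfy $h\approx h'$ and $\xi(h)\ne\xi(h')$. Then $\Lambda_\chi$ is negligible for $\chi=\operatorname{Ind}_H^G\xi$.*

*Proof.* Put $\alpha(n)=\sum_{\mathrm N\mathfrak a=n}\xi(\mathfrak a)$ and
$$T(y)=y^{-1}\sup\big\{|\langle\alpha,\Phi\rangle|:\ \operatorname{supp}\Phi\subseteq[1,y],\ \|\Phi\|_*\le1\big\}.$$
Then $T(y)\ll1$.

**Step 1: inserting a prime divisor.** Let $x$ be large, and put $R=e^{\sqrt{\log x}}$, $J=\lceil R^{2^{k+2}}\rceil$ and $\varepsilon=2^{-k-1}$. Let $\sqrt x\le y\le x$, so that $R,J=y^{o(1)}$. Take $\Phi$ as in the definition of $T(y)$, and set $S(n)=\langle\alpha,\Phi(n\,\cdot)\rangle$.

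For each prime $p\in(R/2,R]$ with Frobenius class $C_h$, choose a prime of $K$ above $p$ with Frobenius element $h$. The prime $\mathfrak p$ of $K^H$ below it has $\mathrm N\mathfrak p=p$ and $\xi(\mathfrak p)=\xi(h)$. Summing over these $p$, define
$$W(\mathfrak a)=\sum_p\Lambda_{u_h}(p)\Big(1_{\mathfrak p\mid\mathfrak a}-\frac1p\Big).$$
Then $W\ll R$. On each segment from Lemma 3, $W$ is $O(\log R)$ times a function as in Lemma 2. The definition of $\|\Phi\|_*$ therefore gives
$$\sum_{\mathfrak a}\xi(\mathfrak a)W(\mathfrak a)\Phi(\mathrm N\mathfrak a)\ll yR^{-2^{-k}}\log R+RJy^{1-1/d}\ll yR^{-\varepsilon}.$$
The left side equals $\sum_p\Lambda_{u_h}(p)\big(\xi(h)S(p)-S(1)/p\big)$. By Chebotarev's theorem, $\sum_p\Lambda_{u_h}(p)/p=\log2+o(1)$. Writing $\tilde S=S1_{(R/2,R]}$, we obtain
$$\langle\Lambda_{u_h},\tilde S\rangle=\big(\overline{\xi(h)}\log2+o(1)\big)S(1)+O(yR^{-\varepsilon}).$$
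Subtract the same formula for $h'$. Since $\xi(h)\ne\xi(h')$,
$$|S(1)|\ll|\langle\Lambda_{u_h}-\Lambda_{u_{h'}},\tilde S\rangle|+yR^{-\varepsilon}.\tag{5}$$

**Step 2: $\alpha\log^2$ is negligible.** Let $T^*=\max_{R/2<n\le R}T(y/n)$. Then $\|\tilde S\|_\infty\le(2y/R)T^*$. Also
$$\tilde S=1_{(R/2,R]}\sum_{n\le2y/R}\alpha(n)\Phi(n\,\cdot),$$
so (3) gives $\|\tilde S\|_*\ll(y/R)\log R$.

Let $A,c$ be the constants for the negligible function $\Lambda_{u_h}-\Lambda_{u_{h'}}$, and take $B=(\log x)^{c/(4A)}$. The first term on the right of (5) is at most
$$M_B(\Lambda_{u_h}-\Lambda_{u_{h'}};R)\big(\|\tilde S\|_\infty+e^{-B}\|\tilde S\|_*\big)\ll y(\log x)^{-c/4}\big(T^*+e^{-B}\log R\big).$$
Hence, for large $x$,
$$T(y)\le\tfrac12\max_{R/2<n\le R}T(y/n)+e^{-B/2}\qquad(\sqrt x\le y\le x).$$
Starting from $y=x$, we may iterate this $\lfloor\frac12\sqrt{\log x}\rfloor$ times. It follows that $T(x)\ll\exp(-\ell(x)^{c'})$ for all $x\ge1$, with $c'=c/(8A)$.

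Now let $B,x\ge1$ be arbitrary. If $\Phi$ is supported on $[1,x]$, then $\Phi\log^2=\int_1^x\Phi1_{[y,x]}\,d(\log^2y)$, so $\|\Phi\log^2\|_*\ll\ell(x)^3\|\Phi\|_*$ by (3). Combining the bound for $T$ with the trivial bound in (4) gives
$$M_B(\alpha\log^2;x)\ll x\,\ell(x)^3\min\big(1,e^{B-\ell(x)^{c'}}\big)\ll B^{4/c'}x\,\ell(x)^{-1}.$$
For the last inequality, treat the cases $\ell(x)^{c'}\le2B$ and $\ell(x)^{c'}>2B$ separately. So $\alpha\log^2$ is negligible.

**Step 3: Selberg's identity.** Let $Z(z)=\sum\alpha(n)n^{-z}$. Let $\nu$ and $\lambda$ be the Dirichlet coefficients of $1/Z$ and $-Z'/Z$. The Euler product shows that $\sum_{n\le x}|\nu(n)|\ll x$, that $|\lambda|\le d\Lambda$, and that $\lambda(p)=\Lambda_\chi(p)$ for $p\nmid m$. In particular, $\lambda-\Lambda_\chi$ is negligible by (4). The identity $Z''/Z=(Z'/Z)'+(Z'/Z)^2$ is Selberg's identity [Sel]:
$$\lambda\log+\lambda*\lambda=\nu*(\alpha\log^2).\tag{6}$$

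We have $\chi=|H|^{-1}\sum_{g\in H}\xi(g)u_g$. Let $v$ be obtained from this sum by replacing the term $\xi(h')u_{h'}$ with $\xi(h')u_h$. Since $h\approx h'$, the function $U=\lambda-\Lambda_v$ is negligible. Since $\xi(h)\ne\xi(h')$,
$$\kappa:=\mathbb E_G|v|\le\frac{|H|-2+|\xi(h)+\xi(h')|}{|H|}<1.$$
Choose new constants $A,c$ that work for both $U$ and $\alpha\log^2$, with $c<1-\kappa$.

By partial summation, any $F$ with $\sum_{n\le y}|F(n)|\ll y$ satisfies
$$\sum_{n\le x}\frac{|F(n)|}{n}\,\ell(x/n)^{-c}\ll\ell(x)^{1-c}.\tag{7}$$
For $F=\Lambda_v$, Chebotarev's theorem shows that the left side is $\big(\frac\kappa{1-c}+o(1)\big)\ell(x)^{1-c}$. It is therefore at most $\kappa'\ell(x)^{1-c}$ for $x\ge x_0$, with a fixed $\kappa'<1$.

Rewrite (6) as
$$\lambda\log=-\Lambda_v*\lambda-\lambda*U+\nu*(\alpha\log^2).$$
On $[1,x]$, replacing $\log n$ on the left by $\ell(x)$ costs $\sum_{n\le x}|\lambda(n)|\ell(x/n)\ll x$ in $\ell^1$ norm. Thus (4) and (7) give
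$$\ell(x)M_B(\lambda;x)\le\sum_{n\le x}|\Lambda_v(n)|\,M_B(\lambda;x/n)+O\big(B^Ax\,\ell(x)^{1-c}\big).\tag{8}$$

Let $\Theta=\sup_{1\le y\le x}M_B(\lambda;y)\ell(y)^c/y$, which is finite. Use (8) for $y\ge x_0$ and the trivial bound for $y<x_0$. This gives $\Theta\le\kappa'\Theta+O(B^A)$, so $\Theta\ll B^A$ uniformly in $x$. Hence $\lambda$ is negligible, and so is $\Lambda_\chi$. $\square$

## 5. From conjugacy classes to commutator cosets

**Proposition 5.** *If $gG'=g'G'$, then $g\approx g'$. Consequently $\Lambda_f-\Lambda_{f^{\rm ab}}$ is negligible for every class function $f$.*

*Proof.* Let $E\le G$ be nilpotent. Call an irreducible character $\rho$ of $E$ *exceptional* if $\Lambda_{\operatorname{Ind}_E^G\rho}$ is not negligible. For $g\in E$, orthogonality gives $u_g=\sum_\rho\overline{\rho(g)}\operatorname{Ind}_E^G\rho$. So two elements of $E$ are equivalent if all exceptional characters agree on them.

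*An exceptional $\rho$ is linear and takes equal values on equivalent elements.* Write $\rho=\operatorname{Ind}_H^E\xi$ with $\xi$ linear. By Proposition 4, $\xi$ takes equal values on equivalent elements of $H$, and in particular on elements conjugate in $E$. The formula for an induced character then gives $|\rho|=\operatorname{Ind}_H^E1$. So $\operatorname{Ind}_H^E1$ has norm $1$. It contains the trivial character, so $H=E$ and $\rho=\xi$.

*An exceptional $\rho$ is trivial on $E\cap G'$.* If $E$ is a Sylow subgroup of $G$, this follows from the previous paragraph and the focal subgroup theorem. Consequently every element of $G'$ of prime power order is equivalent to $1$. For general nilpotent $E$, such elements generate $E\cap G'$, and the claim follows.

We have shown that
$$g,g'\in E,\quad E\text{ nilpotent},\quad gG'=g'G'\quad\Longrightarrow\quad g\approx g'.\tag{9}$$

Now fix $g\in G$ and let $Y=\{y\in gG':y\approx g\}$, a nonempty union of conjugacy classes. By Brauer's theorem, $1=\sum_jn_j\operatorname{Ind}_{E_j}^G\xi_j$ with $n_j\in\mathbb Z$, $E_j$ nilpotent and $\xi_j$ linear. Summing over $Y$ gives
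$$|Y|=\sum_jn_j[G:E_j]\sum_{y\in Y\cap E_j}\xi_j(y).$$
By (9), $Y\cap E_j$ is empty or a coset of $E_j\cap G'$. Each inner sum is therefore $0$ or $|E_j\cap G'|$ times a root of unity. Since $[G:E_j]\,|E_j\cap G'|=|G'|\,[G:E_jG']$, the rational number $|Y|/|G'|\in(0,1]$ is an algebraic integer. Hence $Y=gG'$.

The last assertion follows from $f-f^{\rm ab}=\mathbb E_{g\in G}\,\mathbb E_{g'\in gG'}\,f(g)(u_g-u_{g'})$. $\square$

## 6. Proof of Theorem C

Replace the $f_i$ by the $f_i^{\rm ab}$ one at a time. After relabelling, it suffices to show that
$$\Sigma(F_1,\dots,F_t)\ll N^s(\log N)^{-c}\tag{10}$$
for large $N$, where $F_1=\Lambda_{f_1}-\Lambda_{f_1^{\rm ab}}$, and $F_2,\dots,F_t$ are supported on primes and satisfy $|F_i|\le\Lambda$.

Adding a dummy variable if necessary, we may assume that $s\ge2$. After a unimodular shear, we may assume that $\dot\psi_1$ is not a multiple of a coordinate. Let $D=[K_1:\mathbb Q]$, and choose $k>D$ large enough for Lemma 1 with $r=s+t-1$. By Proposition 5, $F_1$ is negligible for this $k$.

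Choose a nonzero $v\in\mathbb Z^s$ of bounded size with $\dot\psi_1(v)=0$ and $\dot\psi_i(v)\ne0$ for $i\ge2$. By finite complexity, such a $v$ exists, and the forms
$$E_{ij}=\dot\psi_i(v)\psi_j-\dot\psi_j(v)\psi_i\qquad(2\le i<j\le t)$$
are nonconstant.

Tile $\mathbb R^s$ by half-open cubes of side $N(\log N)^{-t-1}$. Let $X'$ be the union of the cubes that lie in $X$ and meet no hyperplane $E_{ij}=0$. Replacing $X$ by $X'$ changes the sum in (10) by $O(N^s/\log N)$. The new sum is $N^{s-1}\langle F_1,\Phi1_{[1,LN]}\rangle$, where
$$\Phi(m)=N^{1-s}\sum_{\substack{n\in X'\cap\mathbb Z^s\\ \psi_1(n)=m}}\ \prod_{i\ge2}F_i(\psi_i(n)).$$

**The bound for $\|\Phi\|_\infty$.** The range of this sum is covered by $O(N^{s-2})$ progressions $\{n+yv:|y|\le2N\}$ with $n\in X'\cap\mathbb Z^s$. On each of them, (Q4) applies with
$$E=\Big|\prod_{i\ge2}\dot\psi_i(v)\prod_{2\le i<j}E_{ij}(n)\Big|\in[1,N^{O(1)}].$$
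Since $E/\varphi(E)\ll\log\log N$, we get $\|\Phi\|_\infty\ll(\log\log N)^{t-1}$.

**The bound for $\|\Phi\|_*$.** Fix one cube $Q=I_1\times\dots\times I_s$ of $X'$. Let $\phi_1,\dots,\phi_r$ be the following functions on $\mathbb Q^s$, each bounded by $1$:

- the $s$ functions $1_{I_j\cap\mathbb Z}(n_j)$;
- the $t-1$ functions $F_i(\psi_i(n))/\log(LN)$ for $i\ge2$, taken to be zero unless $\psi_i(n)\in[1,LN]\cap\mathbb Z$.

Each $\phi_i$ depends on a single form whose linear part is not proportional to $\dot\psi_1$. It is therefore constant along some $v_i\in\mathbb Q^s$ of bounded height with $\dot\psi_1(v_i)=1$.

Let $g_i$ equal $\phi_i$ on the set $\{n-\psi_1(n)v_i:n\in Q\cap\mathbb Z^s\}$, and zero elsewhere. This set lies in the hyperplane $\psi_1=0$, and its points have bounded denominators and size $O(N)$. So it has $O(N^{s-1})$ elements. For all $n\in\mathbb Q^s$ and $m\in\mathbb Z$,
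$$\prod_ig_i(n-mv_i)=1_{\psi_1(n)=m}\prod_i\phi_i(n).$$
Sum over $n$, and apply Lemma 1 to the polynomials $-P(j)v_i$. This shows that the contribution of $Q$ to $\Phi$ has $\|\cdot\|_*$ norm $O((\log N)^{t-1})$. There are $(\log N)^{O(1)}$ cubes, so (3) gives $\|\Phi1_{[1,LN]}\|_*\le(\log N)^{O(1)}$.

Finally, use the negligibility of $F_1$ with $B$ a large constant times $\log\log N$. This gives
$$\langle F_1,\Phi1_{[1,LN]}\rangle\ll N(\log\log N)^{O(1)}(\log N)^{-c},$$
which proves (10) after decreasing $c$. $\square$

## 7. Proofs of Theorems A and B

Proper prime powers, and any fixed finite set of primes, contribute $O(N^{s-1/2}(\log N)^t)$ to our sums. We add or remove them freely.

Suppose that $f_i^{\rm ab}(\mathrm{Frob}_p)=\theta_i(p)$ for all large $p$, where each $\theta_i$ is a function on $\mathbb Z/q$ supported on the units. Apply Theorem C, and split $n$ into classes $n_0$ modulo $q$. A class contributes only if every $\psi_i(n_0)$ is a unit. In that case the system $n\mapsto\Psi(qn+n_0)$ has archimedean factor $q^{-s}\beta_\infty$. Its local factor is $(p/(p-1))^t$ for $p\mid q$ and $\beta_p$ for $p\nmid q$. So (Q1) gives
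$$\Sigma(\Lambda_{f_1},\dots,\Lambda_{f_t})=\beta_\infty\Big(\mathbb E_{n\in(\mathbb Z/q)^s}\prod_i\frac{q\,\theta_i(\psi_i(n))}{\varphi(q)}\Big)\prod_{p\nmid q}\beta_p+o(N^s).\tag{11}$$

### 7.1 Theorem A

Let $G_i=\operatorname{Gal}(K_i/\mathbb Q)$ and $f_i=1_{C_i}$. Then $f_i^{\rm ab}$ equals $|C_i|/|G_i'|$ on the coset $C_iG_i'$ and vanishes elsewhere. Since $K_i\cap\mathbb Q(\mu_{\mathcal D})=K_i^{\rm ab}$, we have $[K_i(\mu_{\mathcal D}):\mathbb Q]=\varphi(\mathcal D)|G_i'|$. Thus (11) holds with $q=\mathcal D$ and $\theta_i(b)=\varphi(\mathcal D)\eta_{K_i,C_i}(b,\mathcal D)$. The expectation in (11) is then $\sigma(\mathcal D)\prod_id_i(0,1)$.

For $p\nmid\mathcal D$ we have $K_i\cap\mathbb Q(\mu_p)=\mathbb Q$. Hence $d_i(b,p)=1_{p\nmid b}\,d_i(0,1)/(p-1)$, and so $\sigma(p)=\beta_p=1+O(p^{-2})$. This proves Theorem A. $\square$

**Remark.** Tao and Teräväinen [TT, Theorem 1.6] proved (Q1) with error $O(N^s(\log\log N)^{-c})$. Using their result in (11) gives Theorem A with an error term of the same shape.

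### 7.2 Theorem B

We first show that a sparse set of primes contributes little.

**Lemma 6.** *If $|F_i|\le\Lambda$ for all $i$, and $\sum_{m\le LN}|F_j(m)|\le\varepsilon N$ for some $j$, then $\Sigma(F_1,\dots,F_t)\ll_{s,t,L}\sqrt\varepsilon\,N^s$.*

*Proof.* Say $j=1$. Cauchy–Schwarz in the value of $\psi_1$ gives
$$|\Sigma|^2\le\varepsilon N\sum_{n,y}\Lambda(\psi_1(n))\prod_{i\ge2}\Lambda(\psi_i(n))\Lambda(\psi_i(n+y)),$$
where $n\in\mathbb Z^s$ and $y\in\ker\dot\psi_1\cong\mathbb Z^{s-1}$ have size $O(N)$. For $i\ge2$, the form $\dot\psi_i$ does not vanish on $\ker\dot\psi_1$, so these $2t-1$ forms have finite complexity. By (Q1), the sum is $O(N^{2s-1})$. $\square$

**Truncation.** In what follows, $r$ denotes a prime and $z\ge\mathcal D$. Fix $a=a_i$, and let $G$ be the Galois group of the compositum of the fields $K_{r,a}$ with $r\le z$. Let $f_{i,z}$ be the indicator function of the elements of $G$ that are nontrivial on each of these fields.

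By inclusion–exclusion, the primes $p\equiv b\pmod q$ with $f_{i,z}(\mathrm{Frob}_p)=1$ have density
$$\sum_{m\mid\prod_{r\le z}r}\mu(m)\,\eta_{K_{m,a},\{1\}}(b,q)\ \longrightarrow\ \delta(a,b,q)\qquad(z\to\infty).\tag{12}$$
If a large prime $p$ splits completely in $K_{r,a}$, then $r\mid p-1$ and $a$ is an $r$-th power modulo $p$, so $a$ is not a primitive root. Hence $\Lambda_a(p)\le\Lambda_{f_{i,z}}(p)$ for all large $p$. By (1) and (12), there are $\varepsilon_z\to0$ such that
$$\sum_{n\le x}|\Lambda_{f_{i,z}}(n)-\Lambda_{a_i}(n)|\le(\varepsilon_z+o_z(1))\,x.$$
This is the only use of $\mathrm{HRH}(a_i)$. Applying Lemma 6 once for each form gives
$$\Sigma(\Lambda_{a_1},\dots,\Lambda_{a_t})=\Sigma(\Lambda_{f_{1,z}},\dots,\Lambda_{f_{t,z}})+O(\sqrt{\varepsilon_z}\,N^s)+o_z(N^s).\tag{13}$$

**The abelian part.** For odd $r$, let $n_r=1$ if $a$ is an $r$-th power, and $n_r=r$ otherwise. In the latter case $\mathbb Q(a^{1/r})$ is not normal, so $a^{1/r}\notin\mathbb Q^{\rm ab}$. Thus $\mathbb Q^{\rm ab}(a^{1/r})/\mathbb Q^{\rm ab}$ is cyclic of degree $n_r$, and these degrees are pairwise coprime.

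The group $G'$ is the image of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm ab})$. So as an element ranges over a coset of $G'$, its action on $\sqrt a$ and on each $\mu_r$ is fixed. Meanwhile the images of the $a^{1/r}$ with $n_r=r$ are independent and uniformly distributed among their conjugates. For large $p$ it follows that
$$f_{i,z}^{\rm ab}(\mathrm{Frob}_p)=1_{(\frac{\Delta_a}p)=-1}\prod_{2<r\le z}\Big(1-\frac{1_{p\equiv1\ (r)}}{n_r}\Big).\tag{14}$$

We group these factors according to the pairwise coprime moduli $\mathcal Q=\{\mathcal D\}\cup\{p:p\nmid\mathcal D\}$. For $q\in\mathcal Q$, define a function on $\mathbb Z/q$ by
$$\theta_{i,q}(b)=1_{(b,q)=1}\prod_{2<r\mid q}\Big(1-\frac{1_{b\equiv1\ (r)}}{n_r}\Big),$$
with the extra factor $1_{(\Delta_a/b)=-1}$ when $q=\mathcal D$. Then (14) equals $\prod_{q\in\mathcal Q,\,q\le z}\theta_{i,q}(p)$. Let $m_{i,q}$ be the mean of $\theta_{i,q}$ over the units.

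Replacing $f_{i,z}$ by $f_{i,z}^{\rm ab}$ does not change its density in any progression, by the case $s=t=1$ of Theorem C. So (12), the Chinese remainder theorem and the positivity in (Q2) give
$$\delta(a_i,0,1)=\prod_{q\in\mathcal Q}m_{i,q},\qquad\frac{q\,\delta(a_i,b,q)}{\delta(a_i,0,1)}=\frac{q\,\theta_{i,q}(b)}{\varphi(q)\,m_{i,q}}\quad(q\in\mathcal Q).\tag{15}$$

**The Euler factors.** Let $q=p$ be a large prime, so that $n_p=p$. The second quantity in (15) is $1+g_i(b)$, where $g_i$ has mean zero on $\mathbb Z/p$, $g_i(0)=-1$, and $g_i(b)=O(1/p)$ for $b\ne0$. Expand the product defining $\sigma(p)$. Terms containing exactly one $g_i$ average to zero. Terms containing at least two are $O(p^{-2})$, because any two of the forms are independent modulo $p$. Hence $\sigma(p)=1+O(p^{-2})$, uniformly in $\Psi$. For bounded $q$ we trivially have $\sigma(q)=O(1)$.

**Conclusion.** By (11), (14) and (15),
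$$\Sigma(\Lambda_{f_{1,z}},\dots,\Lambda_{f_{t,z}})=\beta_\infty\mathfrak S_z+o_z(N^s),\qquad\mathfrak S_z=\prod_{q\in\mathcal Q,\ q\le z}\Big(\sigma(q)\prod_im_{i,q}\Big)\prod_{p>z}\beta_p.$$
As $z\to\infty$, we have $\mathfrak S_z\to\mathfrak S$ uniformly in $\Psi$. Insert this into (13), let $N\to\infty$, and then let $z\to\infty$. This proves Theorem B. $\square$
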